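# An elementary proof of amenable absorption in amalgamated free products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boutonnet and Houdayer proved that a subalgebra of an arbitrary amalgamated free product $M_1*_BM_2$ lies in $M_1$ if it is amenable relative to $M_1$ and has a large intersection with $M_1$. We give a short proof of this theorem in full generality. It quotes only textbook facts. It uses no intertwining theorem, operator valued weights, quasicentral approximate units or Connes fusion.

## 1. Introduction

A unital inclusion of von Neumann algebras is *with expectation* if there is a faithful normal conditional expectation onto the subalgebra. We use the following two definitions, exactly as in [BH].

* Let $Q,N\subset M$ be with expectation, and let $\langle M,N\rangle$ be the commutant of the right action of $N$ on $L^2(M)$. Then $Q$ is *amenable relative to $N$ inside $M$* if there is a conditional expectation $\Phi:\langle M,N\rangle\to Q$ whose restriction to $M$ is faithful and normal. This holds whenever $Q$ is amenable, by injectivity.
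* Let $A,B\subset N$ be with expectation. We write $A\preceq_NB$ if there are projections $r\in A$ and $f\in B$, a unital normal $*$-homomorphism $\theta:rAr\to fBf$ whose image is with expectation, and a nonzero partial isometry $v\in rNf$ such that $av=v\theta(a)$ for all $a\in rAr$. This is Popa's intertwining relation [Po2], in the general form of Houdayer and Isono [HIs].

**Theorem** (Boutonnet–Houdayer [BH]). *Let $B\subset M_1$ and $B\subset M_2$ be inclusions of $\sigma$-finite von Neumann algebras with expectation, and let $M=M_1*_BM_2$. Let $Q\subset M$ be with expectation, and suppose that*

1. *$Q$ is amenable relative to $M_1$ inside $M$;*
2. *$Q\cap M_1\subset M_1$ is with expectation and $Q\cap M_1\npreceq_{M_1}B$.*

*Then $Q\subset M_1$.*

### Previous work

The first result of this kind is Popa's theorem that the generator masa of a free group factor is maximal amenable [Po1]. His asymptotic orthogonality method was extended to free products by Houdayer [Ho] and Houdayer–Ueda [HU], and to certain tracial amalgamated free products by Leary [Le]. Boutonnet and Carderi [BC] introduced a method based on central states, from which Ozawa [Oz] obtained a very short proof for tracial free products over $\mathbb C$.

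Later proofs treat tracial free products using free entropy [HJNS], and tracial amalgamated free products using the $L^p$ estimates of Mei and Ricard [HIo]. See [ACFI] for a recent account.

To our knowledge, the argument of [BH] is the only one that covers the full statement. Most of its difficulty lies in an intertwining criterion for algebras of arbitrary type [BH, Theorem 2]. Isono [Is] has since obtained further criteria in this generality, using the weak relative Dixmier property for operator valued weights.

### What is new

The contribution of this paper is the proof. We keep the opening idea of [BH]: it suffices to show that $\Phi$ vanishes on the $M_1$-translates of one Fock space projection. This is Step 1 below. If $\Phi$ does not vanish on them, we construct $r,f,\theta,v$ directly.

At this point [BH] uses the chain (iv)⇒(iii)⇒(ii)⇒(i) of its Theorem 2. We replace that chain, and the results it imports, as follows.

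| Task | In [BH] | Here |
|---|---|---|
| Obtain a normal bimodule map | A quasicentral approximate unit, an ultrafilter limit, and a proof that the limit is normal | Take the normal part; one inequality shows that it is nonzero (Step 2) |
| Obtain $\theta$ | Haagerup's theorem on operator valued weights and relative commutants [Ha2, Theorem 6.6], then permanence results for $\preceq$ from [HIs] | Comparison of projections (Lemma 1) |
| Obtain $v$ | The dual operator valued weight and the push-down lemma | The commutant Radon–Nikodym argument (Lemma 2) |

The main point is Lemma 2. It turns an intertwiner of Hilbert spaces into an intertwiner in the algebra, with no integrability hypothesis. This is why operator valued weights are no longer needed.

## 2. Textbook facts

We write $L^2(R)$ for the standard form of $R$, with right action $\xi y=Jy^*J\xi$. The left and right actions are each other's commutants. A normal state $\omega$ is represented by a vector $\xi_\omega=J\xi_\omega$ in the positive cone. We write $\precsim$ for Murray–von Neumann subequivalence and $\mathrm c(s)$ for the central support of a projection $s$.

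**(F1)** Let $R$ be $\sigma$-finite, let $r\in R$ be a projection, and let $G:rRr\to D$ be a faithful normal conditional expectation. For a faithful normal state $\omega$ on $D$, the map $a\xi_\omega\mapsto a\xi_{\omega\circ G}$ extends to a $D$-bimodular isometry
$$L^2(D)\to L^2(rRr)=rL^2(R)r .$$
This is the usual inclusion of $L^2$-spaces. See [Ta, Theorem IX.4.2 and its proof] and [Ha1].

**(F2)** Taking normal parts is a positive contractive linear projection $\rho\mapsto\rho_{\mathrm n}$ from $R^*$ onto $R_*$. It satisfies $(\rho(a\,\cdot\,b))_{\mathrm n}=\rho_{\mathrm n}(a\,\cdot\,b)$ for $a,b\in R$. A positive functional dominated by a normal one is normal. See [Ta, §III.2].

**(F3)** A subalgebra with expectation of a semifinite von Neumann algebra is semifinite (Sakai, Tomiyama). See [To] or [Ta, §V.2].

**(F4)** Let $s,e$ be projections with $\mathrm c(s)\le\mathrm c(e)$. Then $s\precsim e$ if $s$ is abelian, and also if $s$ is $\sigma$-finite and $e$ is properly infinite. In a finite algebra with center-valued trace $\operatorname{ctr}$, we have $s\precsim e$ if and only if $\operatorname{ctr}(s)\le\operatorname{ctr}(e)$. See [KR, §§6.2–6.4 and 8.4] for these and the other basic facts of comparison theory.

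## 3. Two lemmas

The first lemma cuts a subalgebra down until it fits under a given projection. Its last two steps are the classical spectral cutoff and halving arguments, in the spirit of Popa's treatment of finite algebras [Po2].

**Lemma 1.** *Let $A\subset L$ be von Neumann algebras with $A$ $\sigma$-finite, and let $e\in L$ be a projection with $\mathrm c(e)=1$. Suppose that there is a nonzero normal positive $A$-bimodular map $\Psi:L\to A$. Then there are nonzero projections $r\in A$ and $s\in(rAr)'\cap rLr$ such that $s\precsim e$ and $a\mapsto as$ embeds $rAr$ into $sLs$ with expectation.*

*Proof.* Let $p\neq0$ be the support of $\Psi$, so that $1-p$ is the largest projection killed by $\Psi$. By bimodularity, $p$ commutes with the unitaries of $A$. Since $\Psi$ is faithful on $pLp$, the projection $p$ is $\sigma$-finite.

Call a pair of projections $(r,s)\in A\times L$ *good* if $0\ne s\le rp$ and $s$ commutes with $rAr$. The pair $(1,p)$ is good. A good pair stays good when $s$ is cut by a central projection of $L$, provided the result is nonzero.

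*The expectation.* If $(r,s)$ is good, then $\Psi(s)$ is a nonzero positive central element of $rAr$. After multiplying $r$ and $s$ by a spectral projection of $\Psi(s)$, we have a good pair for which $\Psi(s)$ is invertible in $rAr$. Then $a\mapsto as$ is injective on $rAr$, because $\Psi(as)=a\Psi(s)$. Moreover
$$sLs\ni x\longmapsto\Psi(s)^{-1}\Psi(x)\,s\tag{1}$$
is a faithful normal conditional expectation onto $(rAr)s$. So it suffices to find a good pair with $s\precsim e$.

*The infinite case.* Choose a central projection $z\in L$ such that $ze$ is finite and $(1-z)e$ is properly infinite or zero. If $(1-z)p\ne0$, the pair $(1,(1-z)p)$ works by (F4). We may therefore assume that $p\le z$. Then $pLp$ is semifinite.

*A good pair with $s$ finite.* Apply (1) starting from $(1,p)$. By (F3), there is a finite projection $r$ of $A$ with $rp\ne0$. Let $\tau$ be a faithful normal tracial state on $rAr$, and let $\operatorname{Tr}$ be a faithful normal semifinite trace on $rpLrp$. On this algebra, write $\tau\circ\Psi=\operatorname{Tr}(h\,\cdot\,)$ with $h\geq0$ nonzero and integrable. This functional is invariant under conjugation by the unitaries of $rAr$, and hence so is $h$. For small $\varepsilon>0$, the projection $s=1_{[\varepsilon,\infty)}(h)$ is therefore finite and $(r,s)$ is good.

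*Halving.* The projection $g=s\vee ze$ is finite. Let $\operatorname{ctr}$ be the center-valued trace of $gLg$. Since $g\le z=\mathrm c(ze)$, the element $\operatorname{ctr}(ze)$ has support $g$. After cutting $s$ by a central projection, we may assume that
$$2^{-n}\operatorname{ctr}(s)\le\operatorname{ctr}(ze)\quad\text{for some }n.\tag{2}$$

Suppose that $s$ is not abelian. We claim that there is a noncentral projection $t$ of $sLs$ such that both $t$ and $s-t$ belong to good pairs. If $r_1s$ is noncentral in $sLs$ for some projection $r_1\in rAr$, use the pairs $(r_1,r_1s)$ and $(r-r_1,s-r_1s)$. Otherwise $rAr$ commutes with all of $sLs$, and we use $(r,t)$ and $(r,s-t)$ for any noncentral $t$.

Since $t$ is noncentral, $\mathrm c(t)\mathrm c(s-t)\neq0$. By the comparison theorem, after possibly exchanging $t$ and $s-t$, there is a central projection $z'$ with $0\ne z't\precsim z'(s-t)$. Thus $z't\le s$ belongs to a good pair, and $\operatorname{ctr}(z't)\le\frac12\operatorname{ctr}(s)$.

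After at most $n$ such steps, (2) gives a good pair $(r',s')$ such that $s'$ is abelian or $\operatorname{ctr}(s')\le\operatorname{ctr}(ze)$. In both cases $s'\precsim e$ by (F4). ∎

In a finite algebra, one obtains an intertwiner from the polar decomposition of a vector $\xi$ with $a\xi=\xi\theta(a)$. The second lemma is a substitute that needs no trace. It starts from the standard link between bimodular isometries and conditional expectations (compare [IM, Theorem 2.1]).

**Lemma 2.** *Let $N$ be $\sigma$-finite and let $r,f\in N$ be nonzero projections. Let $D\subset rNr$ be with expectation, and let $\theta:D\to fNf$ be a unital normal $*$-homomorphism. Suppose that there is an isometry $W:L^2(D)\to L^2(N)$ such that*
$$W(a\eta b)=a\,W(\eta)\,\theta(b)\qquad(a,b\in D,\ \eta\in L^2(D)).\tag{3}$$
*Then there is a nonzero partial isometry $v\in rNf$ with $av=v\theta(a)$ for all $a\in D$.*

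*Proof.* For $x\in rNr$, the operator $F(x)=W^*xW$ commutes with the right action of $D$, so it belongs to $D$. By (3), $F:rNr\to D$ is a normal conditional expectation. Averaging $F$ with a faithful one gives a faithful normal conditional expectation $G:rNr\to D$ with $F\le2G$.

Fix a faithful normal state $\omega$ on $D$, and let $U:L^2(D)\to rL^2(N)r$ be the bimodular isometry that (F1) associates with $G$. Put $\xi=W\xi_\omega$ and $\zeta=U\xi_\omega=\xi_{\omega\circ G}$. Then $\xi=r\xi f$ and $\zeta=r\zeta r$. For all $x\in N$,
$$\|x\xi\|^2=\omega(F(rx^*xr))\le2\,\omega(G(rx^*xr))=2\|x\zeta\|^2 .$$
So the map $x\zeta\mapsto x\xi$, extended by zero on $(N\zeta)^\perp$, is bounded and commutes with $N$. It is therefore right multiplication by some $y\in N$. We have $\xi=\zeta y$, and we may replace $y$ by $ryf$. Note that $y\neq0$.

The identity $W\eta=(U\eta)y$ holds for $\eta\in D\xi_\omega$, hence for all $\eta\in L^2(D)$. Taking $\eta=\xi_\omega a$ with $a\in D$ gives
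$$\zeta\,y\theta(a)=\zeta\,ay .$$
Thus $d=ay-y\theta(a)\in rN$ satisfies $\omega(G(dd^*))=\|d^*\zeta\|^2=\|\zeta d\|^2=0$. Hence $ay=y\theta(a)$ for all $a\in D$. It follows that $y^*y$ commutes with $\theta(D)$, so the partial isometry $v$ in the polar decomposition of $y$ satisfies $av=v\theta(a)$. ∎

## 4. Proof of the theorem

Put $N=M_1$ and $A=Q\cap N$. Let $E:M\to B$ and $E_N:M\to N$ be the canonical expectations, and let $E_A:N\to A$ be a faithful normal conditional expectation. Let $\Phi:\langle M,N\rangle\to Q$ be given by hypothesis 1. We assume that $Q\not\subset N$ and prove that $A\preceq_NB$.

Fix a faithful normal state $\varphi=\varphi\circ E$ on $M$. By (F1), we regard $L^2(B)\subset L^2(N)\subset L^2(M)$. Let $e_N$ be the projection onto $L^2(N)$.

Write $M_i^\circ=M_i\cap\ker E$. A *reduced word* is a nonempty product of elements taken alternately from $M_1^\circ$ and $M_2^\circ$. Let $K_i$ be the closed span of the vectors $w\xi_\varphi$, where $w$ is a reduced word beginning in $M_i^\circ$. By freeness,
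$$L^2(M)=L^2(B)\oplus K_1\oplus K_2,\qquad L^2(N)\subset L^2(B)\oplus K_1 .$$

Let $\mathcal S$ be the set of reduced words that begin and end in $M_2^\circ$. Then $K_2$ is the closed span of $\mathcal S\,L^2(N)$, so it is a $B$-$N$-subbimodule. The projection $P$ onto $K_2$ therefore lies in $B'\cap\langle M,N\rangle$.

### Step 1. There is $x\in N$ with $\Phi(xPx^*)\ne0$

This step follows [BH]. Suppose that there is no such $x$. By the Cauchy–Schwarz inequality, $\Phi(xPT)=\Phi(TPx)=0$ for all $x\in N$ and $T\in\langle M,N\rangle$.

Every $w\in\mathcal S$ maps $L^2(B)\oplus K_1$ into $K_2$, so
$$w=Pw+(1-P)wP .$$
Hence $\Phi$ vanishes on $N\mathcal SN$, as does $E_N$. Since $N$ and $N\mathcal SN$ span a $\sigma$-weakly dense subspace of $M$, normality gives $\Phi|_M=\Phi\circ E_N$.

Now take $q\in Q$ and put $d=q-E_N(q)$. Both $d$ and $E_N(q)^*d$ lie in $\ker E_N$, so
$$\Phi(d^*d)=q^*\Phi(d)-\Phi(E_N(q)^*d)=0 .$$
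By faithfulness, $d=0$. Thus $Q\subset N$, contrary to our assumption.

### Step 2. A nonzero normal bimodule map

Let $e$ be the projection onto $L^2(B)\oplus K_2$, and let $L=(N\cup\{e\})''$. We need three properties of $L$.

**(a)** *We have $eLe=Be\cong B$, and $e$ has central support $1$ in $L$.* Indeed, $e$ commutes with $B$, and the closed span of $M_1^\circ\,eL^2(M)$ is $K_1=(1-e)L^2(M)$. So $\mathrm c(e)=1$ and $eye=E(y)e$ for $y\in N$. The latter identity gives $eLe=Be$. The map $b\mapsto be$ is injective because $e\xi_\varphi=\xi_\varphi$.

**(b)** *$L$ commutes with $e_N$ and with the right action of $B$.* This holds for the generators $N$ and $e$.

**(c)** *$L(1-e_N)\subset\langle M,N\rangle$.* By (b), it is enough to check this on the generators, and $e(1-e_N)=P$.

We can therefore define a positive $A$-bimodular map
$$\Psi:L\to A,\qquad\Psi(T)=E_AE_N\Phi\big(T(1-e_N)\big).$$
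It is normal on $N$, because there it is dominated by the normal map $E_AE_N\Phi|_N$. For the element $x$ from Step 1, faithfulness of $E_AE_N$ gives
$$\Psi(xex^*)=E_AE_N\Phi(xPx^*)\ne0 .$$

Let $\Psi_{\mathrm n}:L\to A$ be the normal part of $\Psi$, in the sense of Tomiyama [To]. It is defined by $\omega\circ\Psi_{\mathrm n}=(\omega\circ\Psi)_{\mathrm n}$ for $\omega\in A_*$. By (F2), it is normal, positive and $A$-bimodular.

We check that $\Psi_{\mathrm n}\neq0$. By (a), there is a normal positive map $\kappa:L\to B$ with $eTe=\kappa(T)e$. For $T\in L_+$,
$$xe\,T\,ex^*\le x\,\kappa(T)\,x^*\in N .$$
Since $\Psi$ is normal on $N$, this shows that for each $\omega\in A_*^+$ the positive functional $T\mapsto\omega(\Psi(xeTex^*))$ is dominated by a normal one. It is thus equal to its normal part, which by (F2) is $T\mapsto\omega(\Psi_{\mathrm n}(xeTex^*))$. Taking $T=1$ gives
$$\Psi_{\mathrm n}(xex^*)=\Psi(xex^*)\ne0 .$$

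### Step 3. The intertwiner

Apply Lemma 1 to $\Psi_{\mathrm n}$ and $e$ to obtain $r$ and $s$. Put $D=rAr$. The inclusion $D\subset rNr$ is with expectation, by restriction of $E_A$.

Since $s\precsim e$ and $eLe=Be$, there are a partial isometry $V\in L$ and a projection $f\in B$ with $VV^*=s$ and $V^*V=fe$. Conjugation by $V^*$ identifies $sLs$ with $(fBf)e\cong fBf$. By Lemma 1, the formula
$$\theta(a)e=V^*aV\qquad(a\in D)$$
therefore defines an injective unital normal $*$-homomorphism $\theta:D\to fBf$ whose image is with expectation. Since $s$ commutes with $D$, we have $V\theta(a)=aV$.

Applying (F1) to $\theta(D)\subset fBf$ gives an isometry $U_\theta:L^2(D)\to fL^2(B)f$ with
$$U_\theta(a\eta b)=\theta(a)\,U_\theta(\eta)\,\theta(b)\qquad(a,b\in D).$$
The operator $V$ is isometric on $fL^2(B)$. By (b), it preserves $L^2(N)$ and commutes with the right action of $B$. Hence $W=VU_\theta$ is an isometry from $L^2(D)$ to $L^2(N)$ satisfying (3).

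Lemma 2 now gives a nonzero partial isometry $v\in rNf$ with $av=v\theta(a)$ for all $a\in rAr$. So $A\preceq_NB$, which contradicts hypothesis 2. This proves the theorem. ∎

**Remark.** Let $A,B\subset N$ be any unital inclusions of $\sigma$-finite algebras with expectation. The normal part argument and Step 3 apply unchanged to $L=\langle N,B\rangle$ acting on $L^2(N)$, with $e$ the Jones projection. They show that $A\preceq_NB$ whenever some positive $A$-bimodular map $\langle N,B\rangle\to A$ is normal on $N$ and nonzero on $NeN$. This gives an elementary proof of the implication (iv)⇒(i) of [BH, Theorem 2] for unital inclusions.

## References

[ACFI] J. F. Ariza Mejía, I. Chifan, A. Fernández Quero, A. Ioana, *Amenable absorption in von Neumann algebras of hyperbolic groups*, arXiv:2606.10105.

[BC] R. Boutonnet, A. Carderi, *Maximal amenable von Neumann subalgebras arising from maximal amenable subgroups*, Geom. Funct. Anal. 25 (2015).

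[BH] R. Boutonnet, C. Houdayer, *Amenable absorption in amalgamated free product von Neumann algebras*, arXiv:1606.00808.

[Ha1] U. Haagerup, *The standard form of von Neumann algebras*, Math. Scand. 37 (1975).

[Ha2] U. Haagerup, *Operator valued weights in von Neumann algebras, II*, J. Funct. Anal. 33 (1979).

[HJNS] B. Hayes, D. Jekel, B. Nelson, T. Sinclair, *A random matrix approach to absorption in free products*, Int. Math. Res. Not. (2021).

[Ho] C. Houdayer, *Gamma stability in free product von Neumann algebras*, Comm. Math. Phys. 336 (2015).

[HIo] C. Houdayer, A. Ioana, *Asymptotic freeness in tracial ultraproducts*, arXiv:2309.15029.

[HIs] C. Houdayer, Y. Isono, *Unique prime factorization and bicentralizer problem for a class of type III factors*, arXiv:1503.01388.

[HU] C. Houdayer, Y. Ueda, *Asymptotic structure of free product von Neumann algebras*, arXiv:1503.02460.

[Is] Y. Isono, *Weak relative Dixmier property and Popa's intertwining technique for type III subfactors*, arXiv:2508.17592.

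[IM] Y. Isono, A. Marrakchi, *Tensor product decompositions and rigidity of full factors*, arXiv:1905.09974.

[KR] R. V. Kadison, J. R. Ringrose, *Fundamentals of the Theory of Operator Algebras, II*, Academic Press, 1986.

[Le] B. Leary, *Maximal amenability with asymptotic orthogonality in amalgamated free products*, arXiv:1912.06061.

[Oz] N. Ozawa, *A remark on amenable von Neumann subalgebras in a tracial free product*, arXiv:1501.06373.

[Po1] S. Popa, *Maximal injective subalgebras in factors associated with free groups*, Adv. Math. 50 (1983).

[Po2] S. Popa, *Strong rigidity of II₁ factors arising from malleable actions of w-rigid groups, I*, Invent. Math. 165 (2006).

[Ta] M. Takesaki, *Theory of Operator Algebras, I and II*, Springer, 1979 and 2003.

[To] J. Tomiyama, *On the projection of norm one in $W^*$-algebras, III*, Tôhoku Math. J. 11 (1959).
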